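# Sliding-window k-clustering with ε⁻² dependence and a single logarithm

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute $(1+\varepsilon)$-approximate Euclidean $k$-median and $k$-means solutions over a sliding window while storing $\tilde O(k\varepsilon^{-2})\log(W\Phi)$ points. Here $W$ is the window length, $\Phi$ is the aspect ratio, and the tilde hides only powers of $\log(k/\varepsilon)$. The previous bound, due to Woodruff, Zhong and Zhou, was $k\varepsilon^{-4}\operatorname{polylog}(n\Delta/\varepsilon)$ for a stream of length $n$ in $[\Delta]^d$. Our analysis also improves offline approximation-preserving coresets from $\tilde O(k\varepsilon^{-3})$ to $\tilde O(k\varepsilon^{-2})$ points. With a larger parameter, the same algorithm maintains a strong coreset using $\tilde O(Q)\log(W\Phi)$ points, where $Q$ is the optimal offline coreset size. For strong coresets we prove a matching lower bound against arbitrary algorithms.

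## 1. Introduction

Fix a real $z\ge1$. A *query* is a nonempty set $C$ of at most $k$ centers. For a weighted point set $P$, let
$$\operatorname{cost}(P,C)=\sum_{x\in P}w_x\operatorname{dist}(x,C)^z,\qquad \operatorname{OPT}(P)=\min_C\operatorname{cost}(P,C).$$
We assume the minimum is attained, as it is in Euclidean and finite spaces. A (strong) *$\varepsilon$-coreset* is a weighted subset that preserves the cost of every query within a factor $1\pm\varepsilon$.

The stream is fixed in advance. The *window* $X$ is the multiset of the last $W\ge2$ arrivals. The parameter $\Phi$ bounds the ratio between the largest and smallest nonzero distances of input points; on $[\Delta]^d$ we can take $\Phi=\Delta\sqrt d$.

The symbols $O$ and $\lesssim$ hide constants depending only on $z$. Tildes hide powers of $\log(k/\varepsilon)$, and never a dependence on $W$, $\Phi$, $d$ or the stream length $n$. Write
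$$Q(k,\varepsilon)=k\varepsilon^{-2}\min\{\varepsilon^{-z},\,k^{z/(z+2)}\}.$$

### 1.1 Best previous results

**Sliding windows.** Improving on [EMMZ], Woodruff, Zhong and Zhou [WZZ] obtain a $(1+\varepsilon)$-approximation, and a coreset, from
$$k\,\varepsilon^{-2-\max\{2,z\}}\operatorname{polylog}(n\Delta/\varepsilon)$$
points. They note that a factor $\varepsilon^{-z}$ can be traded for $\operatorname{poly}(k)$. To our knowledge these bounds have not been improved. They also prove an $\Omega(k\varepsilon^{-2}\log n)$ lower bound for *online coresets*, and ask whether sliding-window algorithms need a logarithmic overhead. In insertion-only streams, no overhead is needed when space is measured in words [WWXZ].

**Offline strong coresets.** The optimal Euclidean size is $\tilde\Theta(Q)$. The upper bounds are from [CLSS, CLSSS, HLW], and the lower bounds are from [HLW, HHLX]. In doubling dimension $D\gtrsim\log(k/\varepsilon)$, the optimal size is $kD\varepsilon^{-2}\min\{1/\varepsilon,k^{1/z}\}^{(z-2)_+}$ up to logarithms [CSS, CLSS, HHLX].

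**Offline summaries for finding solutions.** Prabhu, Schwiegelshohn and Shyam [PSS] construct *approximation-preserving coresets* of size $\tilde O(k\varepsilon^{-3})$ for Euclidean $k$-means. Any $\alpha$-approximation on such a summary can be converted into a $(1+\varepsilon)\alpha$-approximation on the input. Size $\tilde O(k\varepsilon^{-2})$ was known for cost-stable inputs [BCPSS].

### 1.2 New results

Call $C$ *swap-stable* for a weighted set $S$ if no exchange of one center for a point of $S$ lowers the cost below $(1-\frac1{2k})\operatorname{cost}(S,C)$. Optimal solutions are swap-stable. Local search makes any $\alpha$-approximation swap-stable in $O(k\log\alpha)$ improving swaps.

**Theorem 1.** Let $\varepsilon,\delta\in(0,\frac12]$, let $\Gamma$ be as below, and put
$$\lambda=\Big\lceil c_z\,\varepsilon^{-2}\big(\Gamma\log^7(k\Gamma/\varepsilon)+\log(1/\delta)\big)\Big\rceil$$
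for a large constant $c_z$. There is an algorithm that maintains a weighted subset $S$ of the window and always stores $O(\lambda k\log(W\Phi))$ points. Its update time is polynomial in this bound and the time to evaluate a distance. At each fixed time, the following holds with probability at least $1-\delta$.

- **(a) Euclidean solutions**, with $\Gamma=\varepsilon^{-(z-2)_+}$. We have $\operatorname{OPT}(S)\le(1+\varepsilon)\operatorname{OPT}(X)$, and $\operatorname{cost}(S,C)\in(1\pm\varepsilon)\operatorname{cost}(X,C)$ for every $C$ that is swap-stable for $S$.
- **(b) Euclidean coresets**, with $\Gamma=\min\{\varepsilon^{-z},k^{z/(z+2)}\}$. The set $S$ is an $\varepsilon$-coreset of $X$.
- **(c) Doubling dimension $D\ge1$**, with $\Gamma=D\min\{1/\varepsilon,k^{1/z}\}^{(z-2)_+}$. The set $S$ is an $\varepsilon$-coreset of $X$.

By (a), any $\alpha$-approximation on $S$, followed by local search, gives a $\frac{1+\varepsilon}{1-\varepsilon}\alpha$-approximation on $X$. This saves a factor $\varepsilon^{-2}$ over [WZZ] for every $z$. For constant $\delta$, the numbers of stored points compare as follows.

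| Task | [WZZ], times $\operatorname{polylog}(n\Delta/\varepsilon)$ | Here, times $\log(W\Phi)$ |
|---|---|---|
| $k$-median or $k$-means solution | $k\varepsilon^{-4}$ | $\tilde O(k\varepsilon^{-2})$ |
| Solution for $z>2$ | $k\varepsilon^{-z-2}$ | $\tilde O(k\varepsilon^{-z})$ |
| $k$-median coreset | $k\varepsilon^{-4}$ | $\tilde O(\min\{k\varepsilon^{-3},k^{4/3}\varepsilon^{-2}\})$ |
| $k$-means coreset | $k\varepsilon^{-4}$ | $\tilde O(\min\{k\varepsilon^{-4},k^{3/2}\varepsilon^{-2}\})$ |

Taking $\delta=1/\operatorname{poly}(n)$ gives correctness at all times, at an additive cost of $O(k\varepsilon^{-2}\log n\log(W\Phi))$ points. The analysis of (a) also improves the offline result of [PSS].

**Corollary 2.** Euclidean $(k,z)$-clustering has approximation-preserving coresets of size $\tilde O(k\varepsilon^{-\max\{2,z\}})$, computable in randomized polynomial time.

**Theorem 3.** Consider any sliding-window algorithm on $[\Delta]^d$ that succeeds with probability at least $2/3$ at each fixed time. Let $c$ be a large constant. For (a) and (b), assume
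$$k\ge5,\quad \varepsilon\le1/c,\quad W\ge(k\varepsilon^{-1}\log\Delta)^c,\quad d\ge c\,(k+\log\tfrac1\varepsilon)\log(W\Delta),\quad \Delta\ge(d/\varepsilon)^c.$$

- **(a)** Outputting an $\varepsilon$-coreset requires $\tilde\Omega(Q)\log(W\Delta)\cdot d\log\Delta$ bits of memory.
- **(b)** Outputting any data structure that simultaneously estimates all query costs within $1\pm\varepsilon$ requires $\tilde\Omega(Q)\log(W\Delta)$ bits.
- **(c)** For fixed $\alpha\ge1$, outputting $\alpha$-approximate centers requires $\Omega(kd\log(W\Delta))$ bits. This part assumes only $k,\Delta\ge2$, $d\ge c\log k$ and $W\ge(k\log\Delta)^c$, with constants depending also on $\alpha$.

Under the assumptions of (a), a stored point takes $O(d\log\Delta)$ bits and $\log\Phi=O(\log\Delta)$. Hence Theorem 1(b) is optimal *in bits*, up to powers of $\log(k/\varepsilon)$. Theorem 3 also answers the question of [WZZ]: a logarithmic factor is necessary. We do not prove that the dependence on $\varepsilon$ in Theorem 1(a) is optimal.

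### 1.3 Ideas and credit

The proof has three main new ingredients:

1. a thinning rule whose space bound is deterministic and has one logarithm;
2. a coupling that extends the adaptive algorithm to an independent sample;
3. a proof that swap-stable solutions have much smaller entropy than arbitrary queries.

Judging a point against newer points follows [BDM+]. Viewing repeated resampling as a martingale follows [KPPS]. Our radii and anchors adapt those of Mettu and Plaxton [MP]. Subtracting an anchor's cost and then chaining follows [CLSS, CLSSS, HLW, BCPSS]. The lower bound adapts the cell geometry and query differencing of [HLW, HHLX], uses Fourier tests in the spirit of [LWW], and uses geometrically growing layers as in [DGIM, WZZ].

## 2. The algorithm and its space bound

We use a deterministic polynomial-time estimate satisfying
$$\operatorname{OPT}(P)/\alpha_0\le\operatorname{est}(P)\le\operatorname{OPT}(P),$$
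where $\alpha_0$ depends only on $z$. Local search provides one in every metric [GT].

Let $\ell_{\max}=\lceil\log_2W\rceil$. Each stored point has an arrival time modulo $W$, a *level* $\ell\in\{0,\dots,\ell_{\max}\}$, and weight $2^\ell$. Let $S_{\ge x}$ consist of $x$ and all newer stored points. A stored point $x$ of level $\ell$ is **crowded** if at least $\lambda$ newer stored points of level $\ell$ lie within distance
$$r(x)=\left(\frac{\operatorname{est}(S_{\ge x})}{k\lambda2^\ell}\right)^{1/z}$$
of $x$.

> **Update.** Delete the expired point if it is stored, and insert the new point at level $0$. While a crowded point exists, take the newest one. If it has level $\ell_{\max}$, delete it. Otherwise flip a fair coin: on heads raise its level by one, and on tails delete it.

Each point is processed at most $\ell_{\max}+1$ times, so the time bound follows from the next lemma.

**Lemma 4.** If no stored point is crowded, then $|S|\lesssim\lambda k\log(W\Phi)$.

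*Proof.* The points $x$ with $\operatorname{OPT}(S_{\ge x})=0$ occupy at most $k$ locations. At most $\lambda$ of them share a location and a level, so they obey the bound.

Give every other point the *phase* $j$ defined by $2^{zj}\le\operatorname{OPT}(S_{\ge x})<2^{z(j+1)}$. Phases are nondecreasing with age. If the smallest nonzero distance is scaled to $1$, a positive optimum lies in $[2^{-z},2W^2\Phi^z]$. So the phases range over an interval $[j_0,j_1]$ of length $O(\log(W\Phi))$.

Let $S_j$ be the points of phase at most $j$, and let $A_j$ be an optimal solution for $S_j$. Its cost is below $2^{z(j+1)}$. Put
$$r_{j,\ell}=2^j(\alpha_0k\lambda2^\ell)^{-1/z}.$$
A point of phase $j$ and level $\ell$ has $r(x)\ge r_{j,\ell}$.

Call a point $x$ of level $\ell$ *stray* if $\operatorname{dist}(x,A_j)>r_{j,\ell}/4$ for some $j\le j_1$ with $x\in S_j$. It then contributes more than $2^{zj}/(4^z\alpha_0k\lambda)$ to $\operatorname{cost}(S_j,A_j)$. Each $j$ therefore accounts for $O(\lambda k)$ stray points.

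Fix a level $\ell$ and write $r_j=r_{j,\ell}$. Color the non-stray points of this level greedily with $\lambda$ colors, newest first, so that no point of phase $j$ has a newer point of its color within distance $r_j$. This is possible because no point is crowded. Let $Y^\ell$ be a largest color class and let $Y_j=Y^\ell\cap S_j$.

Let $p(Y,r)$ be the largest size of a subset of $Y$ with pairwise distances greater than $r$. The coloring gives $|Y_j\setminus Y_{j-1}|\le p(Y_j,r_j)-p(Y_{j-1},r_j)$. Summing over $j$,
$$|Y^\ell|\le p(Y_{j_1},r_{j_1})+\sum_{j_0\le j<j_1}\big(p(Y_j,r_j)-p(Y_j,2r_j)\big).\tag{1}$$
The first term is at most $k$, since $k$ balls of radius $r_{j_1}/4$ cover $Y_{j_1}$.

Order $A_j$ by farthest-first traversal [Gon]. Let $\iota(a)$ be the distance from $a$ to its predecessors, with $\iota=\infty$ for the first center. The set $A_j(s)=\{a:\iota(a)>s\}$ has pairwise distances greater than $s$, and every center of $A_j$ is within distance $s$ of it.

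Take a subset of $Y_j$ with pairwise distances greater than $r_j$, and map each point to its nearest point in $A_j(r_j/4)$. Points move by at most $r_j/2$, so the map is injective. The points mapped into $A_j(3r_j)$ have pairwise distances greater than $2r_j$. Hence
$$p(Y_j,r_j)-p(Y_j,2r_j)\le\#\{a\in A_j:\ r_{j,\ell}/4<\iota(a)\le3r_{j,\ell}\}.$$
Since $r_{j,\ell}$ is proportional to $2^{-\ell/z}$, each pair $(j,a)$ is counted for only $O(z)$ levels. Summing (1) over the levels gives $\sum_\ell|Y^\ell|\lesssim k\log(W\Phi)$. There are at most $\lambda\sum_\ell|Y^\ell|$ non-stray points. ∎

## 3. An independent sample

Fix a time, its window $X$, and an optimal solution $C^*$ for $X$. Fix any $\theta$ with $\operatorname{OPT}(X)/k\le\theta\le\alpha_0\operatorname{OPT}(X)/k$. With $B(x,r)$ denoting a closed ball, define
$$R_\ell=\left(\frac{2\theta}{\lambda2^\ell}\right)^{1/z},\qquad \ell_x=\min\{\ell\ge0:|X\cap B(x,R_\ell)|\le\lambda2^{\ell-1}\},\qquad q_x=2^{-\ell_x}.$$
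Note that $\ell_x\le\ell_{\max}$. Let $\xi\in\mathbb R^X$ have independent coordinates, with $\xi_x=1/q_x$ with probability $q_x$ and $\xi_x=0$ otherwise. We identify weight vectors with weighted subsets of $X$.

**Lemma 5.** $\sum_xq_x\le2^z\lambda k$.

*Proof.* If $\operatorname{dist}(x,C^*)>R_{\ell_x}/2$, then $\theta>0$ and $q_x\le2^{z-1}\lambda\operatorname{dist}(x,C^*)^z/\theta$. These points contribute at most $2^{z-1}\lambda k$.

For $c\in C^*$, consider the points with $\operatorname{dist}(x,c)\le R_{\ell_x}/2$. Let $x_0$ have the least value $\ell$ of $\ell_x$ among them. They all lie in $B(x_0,R_\ell)$, so there are at most $\lambda2^{\ell-1}$ of them. Together they contribute at most $\lambda/2$. ∎

Assume $\theta>0$; the case $\theta=0$ is treated at the end of Section 5. Only the coordinates in $X'=\{x:\ell_x\ge1\}$ are random. For $x\in X'$ put $\rho_x=R_{\ell_x-1}$ and $m_x=\theta/\rho_x^z$. The definitions and the minimality of $\ell_x$ give
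$$|X\cap B(x,\rho_x)|\ge m_x,\qquad 1/q_x=4m_x/\lambda.\tag{2}$$

**Anchors.** Scan $X'$ in nondecreasing order of $\rho_x$. If an existing anchor $a$ satisfies $\operatorname{dist}(x,a)\le2\rho_x+2\rho_a$, set $a(x)=a$. Otherwise make $x$ an anchor and set $a(x)=x$. Thus $\rho_{a(x)}\le\rho_x$ and $\operatorname{dist}(x,a(x))\le4\rho_x$. The balls $B(a,2\rho_a)$ around distinct anchors are disjoint. Write $B_a=X\cap B(a,\rho_a)$.

For a query $C$ and $x\in X'$, define
$$\kappa=\frac{\operatorname{cost}(X,C)}\theta\ge\frac k{\alpha_0},\qquad u_x=\frac{\operatorname{dist}(x,C)}{\rho_x},\qquad v_x=\frac{\operatorname{dist}(a(x),C)}{\rho_x}.$$
Then $|u_x-v_x|\le4$ and $v_x\le v_{a(x)}$.

By (2), the points in $B(x,\rho_x)$ cost at least $\theta(u_x-1)_+^z$ in total. In particular, $\sum_a(v_a-1)_+^z\le\kappa$. For $C=C^*$, this shows that at most $k$ anchors have $v_a>2$. By disjointness, at most $k$ have $v_a\le2$. So **there are at most $2k$ anchors**, and every query satisfies
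$$\sum_av_a^z\lesssim\kappa,\qquad u_x^z\lesssim\kappa\quad(x\in X').\tag{3}$$

**Tame queries.** For $c\in C$, let $s_c$ be its distance to the nearest other center of $C$, or $\infty$ if there is none. Put
$$\psi_c=\min\{1,\operatorname{dist}(c,C^*)/s_c\},\qquad V=\max_av_a,$$
with $V=0$ if there are no anchors. Call $C$ **tame** if
$$V^z\sum_{c\in C}\psi_c^z\le c_0\kappa,$$
where $c_0$ is the constant supplied by the next lemma. The family of tame queries does not depend on any sample, and it contains $C^*$.

**Lemma 6.** Suppose a weighted subset $S$ of $X$ satisfies:

- **(G1)** $\operatorname{cost}(S,C)\le\frac32\operatorname{cost}(X,C)$ for all queries $C$;
- **(G2)** $S$ has weight at least $m_a/2$ in $B_a$, for every anchor $a$.

Then, for a suitable $c_0$ depending only on $z$, every query that is swap-stable for $S$ is tame.

*Proof.* The claim is immediate if $V\le5$ or $|C|=1$. Otherwise choose an anchor with $v_a=V$ and a point $y\in S\cap B_a$. Fix $c\in C$, let $S_c$ be its cluster, and swap $c$ for $y$.

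The points in $B_a$ save at least $\frac\theta2\big((V-1)^z-2^z\big)\gtrsim\theta V^z$. Every other point $x\in S_c$ ends at distance at most $\operatorname{dist}(x,c)+s_c$. No remaining point pays more than before. Swap-stability therefore gives
$$\theta V^z\lesssim\operatorname{cost}(S_c,C)+w(S_c)s_c^z+\operatorname{cost}(S,C)/k.$$
Multiply by $\psi_c^z\le1$, and use $\psi_cs_c\le\operatorname{dist}(x,c)+\operatorname{dist}(x,C^*)$ for each $x\in S_c$. Summing over $c$ gives
$$\theta V^z\sum_c\psi_c^z\lesssim\operatorname{cost}(S,C)+\operatorname{cost}(S,C^*)\lesssim\theta\kappa.\qquad∎$$

## 4. Uniform convergence of the independent sample

In case (a) of Theorem 1, let $\mathcal F$ be the family of tame queries. In cases (b) and (c), let it be the family of all queries. Define
$$Z=\sup_{C\in\mathcal F}\frac{|\operatorname{cost}(\xi,C)-\operatorname{cost}(X,C)|}{\operatorname{cost}(X,C)}.$$

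**Proposition 7.** If $\lambda\ge c_z\varepsilon^{-2}\Gamma\log^7(k\Gamma/\varepsilon)$, then $\mathbb EZ\le\varepsilon/4$.

Cases (b) and (c) recover known offline sizes. We prove them because we need them for this particular distribution.

### 4.1 Splitting the error

Let $T=\{x\in X':\xi_x>0\}$ and $N=|T|$. Let $\sigma_x$ be independent random signs. Symmetrization and (2) give
$$\mathbb EZ\le8\,\mathbb E\sup_{C\in\mathcal F}\frac1{\lambda\kappa}\Big|\sum_{x\in T}\sigma_xu_x^z\Big|.\tag{4}$$
Condition on $\xi$. Let $H\ge16$ be a power of two, chosen later, and put
$$Y=1+Z+\frac N{\lambda k},\qquad L=\log\big(H(N+k)\big).$$
By (2), $\sum_{x\in T}u_x^z\le\lambda\kappa(1+Z)/4$ for $C\in\mathcal F$. Hence
$$\sum_{x\in T}(1+v_x)^z\lesssim\lambda\kappa Y.\tag{5}$$
Write $u_x^z=v_x^z+g_x$, so that $|g_x|\lesssim(1+v_x)^{z-1}$.

**The anchor term.** For each nonempty group $G_a=\{x\in T:a(x)=a\}$, let
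$$\zeta_a=\sum_{x\in G_a}\sigma_x\rho_x^{-z}\Big/\Big(\sum_{x\in G_a}\rho_x^{-2z}\Big)^{1/2}.$$
These variables are $1$-subgaussian and do not depend on $C$. By $v_x\le v_{a(x)}$, Cauchy–Schwarz, (3) and (5),
$$\Big|\sum_{x\in T}\sigma_xv_x^z\Big|\le\max_a|\zeta_a|\sum_a\Big(v_a^z\sum_{x\in G_a}v_x^z\Big)^{1/2}\lesssim\max_a|\zeta_a|\;\kappa\sqrt{\lambda Y}.$$
So this term contributes $O(\sqrt{YL/\lambda})$ to the conditional expectation in (4).

**Negligible residuals.** By (5), $\sum_{v_x\ge H}|g_x|\lesssim\lambda\kappa Y/H$. If $\kappa>kH^z$, then also $\sum_{v_x<H}|g_x|\lesssim NH^{z-1}\le\lambda\kappa Y/H$. These terms contribute $O(Y/H)$.

**Remaining residuals.** Split the queries with $\kappa\le kH^z$ into $O(\log H)$ classes of the form $\bar\kappa\le\kappa<2\bar\kappa$. For each query, split the points with $v_x<H$ into the sets
$$T_{16}=\{x\in T:v_x<16\},\qquad T_U=\{x\in T:U/2\le v_x<U\}\quad(U=32,64,\dots,H).$$
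By (5), $|T_U|\lesssim\lambda\bar\kappa Y/U^z$. On $T_U$ we have $u_x\le2U$, and also $u_x\ge12$ if $U\ge32$. By (3) we may assume $U^z\lesssim\bar\kappa$, since otherwise $T_U$ is empty throughout the class.

### 4.2 The entropy bound

Let $\Gamma_H$ denote $\Gamma$ with $1/\varepsilon$ replaced by $H$.

**Lemma 8.** Fix $\bar\kappa$, $U$, and a power of two $\eta\in[1/H,1]$. The queries in the class can be partitioned into $\exp(O(JL/\eta^2))$ parts such that, within each part:

- the set $T_U$ is constant;
- for every $x\in T_U$, both $u_x$ and $v_x$ vary by $O(\eta)$.

Here $J=\bar\kappa U^{(2-z)_+}$ in case (a), $J=k\min\{U^2,\bar\kappa/U^z\}$ in case (b), and $J=kD$ in case (c). In all cases,
$$U^{z-2}J\lesssim\Gamma_H\bar\kappa.\tag{6}$$

*Proof.* Inequality (6) follows from $U\le H$ and $\bar\kappa\gtrsim\max\{k,U^z\}$. In case (b) we also use $\min\{U^z,k/U^2\}\le k^{z/(z+2)}$. Note that $J\gtrsim k$ in every case.

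Queries with $T_U=\emptyset$ form one part. We give each other query a code, and let the parts be the sets of queries with equal codes.

The *profile* of a number $t\ge0$ is the vector
$$\big(\lfloor\min\{t/\rho_x,5H\}/\eta\rfloor\big)_{x\in T}.$$
Every coordinate is monotone in $t$, so there are at most $1+5NH^2$ profiles. Each code begins with $|C|$ and the profile of $\operatorname{dist}(a,C)$ for every anchor $a$. This takes $O(kL)$ bits. It determines $T_U$, and it determines $v_x$ to within $\eta$ on $T_U$.

Number the centers of each query arbitrarily. Suppose $C$ and $C'$ have equal codes. Let $x\in T_U$, let $c$ be its nearest center in $C$, and let $c'$ be the corresponding center of $C'$. We complete the code so that
$$\operatorname{dist}(x,c')\le\operatorname{dist}(x,c)+O(\eta\rho_x).\tag{7}$$
By symmetry between $C$ and $C'$, this proves the lemma.

**Case (c).** For each center $c$, consider the points $b\in T$ with $\operatorname{dist}(b,c)\le2U\rho_b$. Record one with least $\rho_b$, or record that none exists. Fix a cover of $B(b,2U\rho_b)$ by $(2U/\eta)^D$ balls of radius $\eta\rho_b$, and record a ball containing $c$. This takes $O(kDL)$ bits in total. The point $x$ is a candidate for $b$, so $\rho_b\le\rho_x$, and (7) follows.

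**Euclidean pointers.** For the other cases we use the perceptron covering argument (compare [Zha]). Fix a base point $b$ and a precision $\beta\in(0,1]$. Write $c=b+te$ with $t\ge0$ and $\|e\|=1$.

Start with $f=0$. While some direction $y=\pm(p-b)/\|p-b\|$, with $p\in T$ and $p\ne b$, satisfies $\langle y,e-f\rangle>\beta/2$, add $\beta y/2$ to $f$. Each step decreases $\|e-f\|^2$ by more than $\beta^2/4$, so there are at most $4/\beta^2$ steps.

The *pointer* from $b$ to $c$ consists of the final $f$ and the profile of $t$. Given $b$, it takes $O(L/\beta^2)$ bits. We claim that if $c'=b+t'e'$ has the same pointer, and $r=\|x-c\|$ satisfies $t\le2r\le4U\rho_x$, then
$$\|x-c'\|\le r+\eta\rho_x+3\beta\min\{t,\|x-b\|\}.\tag{8}$$
Indeed, equal profiles give $|t-t'|\le\eta\rho_x$. Equal vectors $f$ give $|\langle x-b,e-e'\rangle|\le\beta\|x-b\|$. Both $t$ and $\|x-b\|$ are at most $3r$, so
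$$\|x-b-te'\|^2\le r^2+2\beta t\|x-b\|\le\big(r+3\beta\min\{t,\|x-b\|\}\big)^2.$$
This proves (8).

**Case (b).** We have two codes.

1. For each center, record its nearest point $b\in T$ and a pointer from $b$ with $\beta=\eta/U$. (This choice of base is also used in terminal embeddings [NN].) Then $t\le r\le2U\rho_x$, so (8) gives (7). The length is $O(kU^2L/\eta^2)$.
2. For $U\ge32$, record a pointer with $\beta=\eta$ from each anchor in $\{a(p):p\in T_U\}$ to each center. For $b=a(x)$ we have $\|x-b\|\le4\rho_x$ and $t\le r+4\rho_x\le2r$, so (8) gives (7). By (3) there are $O(\bar\kappa/U^z)$ such anchors. The length is $O(k\bar\kappa U^{-z}L/\eta^2)$.

Use the first code if $U=16$, and the shorter one otherwise.

**Case (a).** If $U=16$, use the first code above. Otherwise record two kinds of pointers.

- For each anchor $a$, record the index of its nearest center $c(a)$ and a pointer from $a$ to $c(a)$ with $\beta=\eta$.
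- For each center $c$, record the integer $n_c=\lceil1+U\psi_c\rceil$, its nearest point $b\in T\cup C^*$, and a pointer from $b$ to $c$ with $\beta=\eta/n_c$.

If the center $c$ nearest to $x$ is $c(a(x))$, the first kind of pointer gives (7), exactly as in code 2. Otherwise $c$ and $c(a(x))$ are distinct centers, so
$$s_c\le(u_x+4+v_x)\rho_x\le4U\rho_x.$$
The second kind of pointer then has
$$t\le\min\{r,\operatorname{dist}(c,C^*)\}\le4U\psi_c\rho_x,$$
and (8) again gives (7).

This code has length $O\big((k+\sum_c(U\psi_c)^2)L/\eta^2\big)$. Since $T_U\ne\emptyset$, we have $U\le2V$. Tameness therefore gives $\sum_c(U\psi_c)^z\lesssim\bar\kappa$. Finally, $y^2\le1+U^{(2-z)_+}y^z$ for $0\le y\le U$. So the length is $O(JL/\eta^2)$. ∎

### 4.3 Proof of Proposition 7

Fix $\bar\kappa$ and $U$. Let $g^U(C)$ be the vector $(g_x)_{x\in T}$ with all entries outside $T_U$ set to zero. For $i=0,\dots,\log_2H$, let $\pi_iC$ be a fixed representative of the part containing $C$ when $\eta=2^{-i}$. Write $g^U(C)$ as the sum of $g^U(\pi_0C)$, the increments $g^U(\pi_iC)-g^U(\pi_{i-1}C)$, and a remainder.

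The remainder has $\ell_1$-norm $O(|T_U|U^{z-1}/H)\lesssim\lambda\kappa Y/(UH)$. For every query, these remainders sum over $U$ to $O(\lambda\kappa Y/H)$.

The term with index $i$ takes $\exp(O(4^iJL))$ values. Each value has $\ell_2$-norm $O\big(2^{-i}U^{z-1}\sqrt{\lambda\bar\kappa Y/U^z}\big)$. By the subgaussian maximal inequality and (6), this term contributes
$$\lesssim\frac{U^{z-1}\sqrt{\lambda\bar\kappa Y/U^z}\,\sqrt{JL}}{\lambda\bar\kappa}\lesssim\sqrt{\frac{\Gamma_HYL}\lambda}$$
to the conditional expectation in (4).

There are $O(\log^3H)$ triples $(\bar\kappa,U,i)$, and $L\lesssim Y\log(\lambda kH)$. Collecting all contributions,
$$\mathbb EZ\lesssim\left(\frac1H+\log^3H\,\sqrt{\frac{\Gamma_H\log(\lambda kH)}\lambda}\right)\mathbb EY.$$
Lemma 5 gives $\mathbb EY\le1+2^z+\mathbb EZ$, and $Z$ is bounded. Take $H=\Theta(1/\varepsilon)$ with a large enough constant, and then take $c_z$ large. Rearranging gives $\mathbb EZ\le\varepsilon/4$. ∎

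## 5. From the independent sample to the algorithm

### 5.1 The coupling

Fix the coins of all points outside $X$. Give each $x\in X$ its own sequence of coins, and let $h_x$ be the number of heads before the first tail. Realize $\xi$ by setting $\xi_x=2^{\ell_x}\mathbf 1[h_x\ge\ell_x]$.

Define vectors $w^{(0)}=\mathbf 1,w^{(1)},\dots$ in $\mathbb R^X$ in two stages.

1. Follow the algorithm through the fixed time. Whenever it flips a coin for $x\in X$, double or zero the coordinate $w_x$ accordingly. Points that have not yet arrived keep weight $1$. *Stop early* if the algorithm is about to process a crowded point $x\in X$ of level $\ell_x$.
2. Then, for each $x$ with $0<w_x<2^{\ell_x}$, keep flipping its coins until $w_x$ is $0$ or $2^{\ell_x}$.

Each step applies a fresh fair coin to a coordinate determined by earlier coins. So the sequence is a martingale of bounded length, and **its final value is exactly $\xi$**. If there is no early stop, the algorithm's set $S$ is one of its terms.

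**Lemma 9.** Let $\mathcal G$ be a family of probability vectors on $X$ such that $f(x)/q_x\lesssim1/\lambda$ for all $f\in\mathcal G$ and $x\in X'$. Write $\|\mu\|=\sup_{f\in\mathcal G}|\langle\mu,f\rangle|$. Suppose $\eta\le\frac12$, $\mathbb E\|\xi-\mathbf 1\|\le\eta/4$, and $\lambda\eta^2$ exceeds a large constant. Then
$$\Pr\big[\max_j\|w^{(j)}-\mathbf 1\|>\eta\big]\le e^{-\Omega(\lambda\eta^2)}.$$

*Proof.* We use Talagrand's inequality in the form of [KR, Theorem 1.1]. Let $F$ be the supremum of a countable family of sums $\sum_i\phi_i(\xi_i)$, where the $\xi_i$ are independent. Suppose all summands are centered and bounded in absolute value by $b$, and every sum has variance at most $\nu$. Then
$$\Pr[F\ge\mathbb EF+s]\le\exp\left(-\frac{s^2}{2\nu+4b\,\mathbb EF+3bs}\right).$$
Apply this to $F=\|\xi-\mathbf 1\|$, using a countable dense subset of $\pm\mathcal G$. Both $b$ and $\nu$ are $O(1/\lambda)$. For $s\ge\eta/4$ the tail is therefore $e^{-\Omega(\lambda\eta s)}$.

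By convexity, $(\|w^{(j)}-\mathbf 1\|-\eta/2)_+$ is a submartingale. Doob's inequality bounds the required probability by
$$\frac2\eta\,\mathbb E(F-\eta/2)_+\le\frac2\eta\int_{\eta/4}^\infty e^{-\Omega(\lambda\eta s)}\,ds\le e^{-\Omega(\lambda\eta^2)}.\qquad∎$$

If $\mathcal G$ is a single vector, the hypothesis on the expectation follows from the variance bound $O(1/\lambda)$.

### 5.2 Proof of Theorem 1

Lemma 4 gives the space bound. For correctness we apply Lemma 9 to two kinds of vectors.

*Cost vectors.* Let $f(x)=\operatorname{dist}(x,C)^z/\operatorname{cost}(X,C)$. By (2) and (3), $f(x)/q_x=4u_x^z/(\lambda\kappa)\lesssim1/\lambda$ on $X'$. Proposition 7 lets us apply the lemma to $\mathcal F$ with $\eta=\varepsilon$. Its case (b) or (c), at accuracy $\frac12$, also lets us apply the lemma to all queries with $\eta=\frac12$.

*Ball vectors.* Let $f$ be uniform on $B_a$. Every $y\in B_a\cap X'$ has $\rho_y>\rho_a/2$. Otherwise $a'=a(y)$ would differ from $a$ and satisfy
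$$\operatorname{dist}(a,a')\le\rho_a+2\rho_y+2\rho_{a'}\le2\rho_a+2\rho_{a'},$$
contradicting the choice of anchors. So (2) gives $f(y)/q_y\le2^{z+2}/\lambda$, and the lemma applies with $\eta=\frac12$.

Thus, except with probability $e^{-\Omega(\lambda\varepsilon^2)}+(2k+1)e^{-\Omega(\lambda)}$, every $w^{(j)}$ satisfies (G1), (G2) and

- **(G3)** $\operatorname{cost}(w^{(j)},C)\in(1\pm\varepsilon)\operatorname{cost}(X,C)$ for all $C\in\mathcal F$.

Suppose these properties hold and the first stage stops early at $x$. All stored points newer than $x$ belong to $X$. So (G1), applied to $C^*$, gives $\operatorname{est}(S_{\ge x})\le2k\theta$, and hence $r(x)\le R_{\ell_x}$. It follows that $h_x\ge\ell_x$, and that at least $\lambda$ other points $y\in X\cap B(x,R_{\ell_x})$ have $h_y\ge\ell_x$.

The number of such $y$ is binomial with mean at most $\lambda/2$, and it is independent of $h_x$. By Chernoff's bound and Lemma 5, the probability that this happens for some $x$ is at most
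$$\sum_xq_xe^{-\lambda/6}\le2^z\lambda k\,e^{-\lambda/6}.$$

So, with probability at least $1-\delta$, there is no early stop and $S$ satisfies (G1)–(G3). This proves (b) and (c). Part (a) follows from (G3), because $C^*$ is tame and, by Lemma 6, so is every swap-stable query.

Finally suppose $\theta=0$. Then $X$ occupies at most $k$ locations. At a location of multiplicity $m$, the points of $X'$ have $1/q_x\le4m/\lambda$. Apply Lemma 9 with $\eta=\varepsilon$ to the uniform vector on each location. Except with probability $ke^{-\Omega(\lambda\varepsilon^2)}$, all multiplicities, and hence all costs, are preserved within $1\pm\varepsilon$. The early-stop argument is unchanged. ∎

**Proof of Corollary 2.** Take $\theta=\alpha_0\operatorname{est}(X)/k$ and $\delta=1/10$, and output $\xi$. By Lemma 5 and Markov's inequality, its support has size $O(\lambda k)$ with probability at least $9/10$. It satisfies (G1)–(G3) with probability at least $9/10$. It then has the guarantee of Theorem 1(a), and local search is the required conversion. ∎

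## 6. Lower bounds

The auxiliary notation in this section is independent of the earlier sections. We translate the grid to $\{0,\dots,\Delta-1\}^d$.

### 6.1 Layered streams

Our streams consist of layers $L,L-1,\dots,1$, followed by $W$ copies of the origin. The layers have fixed lengths, with total at most $W$. Let $t_j$ be the time at which the window consists of layers $j,\dots,1$ and copies of the origin, $W$ points in all. Layer $j$ is determined by uniformly random data $\omega_j$, independently across layers.

**Lemma 10.** Suppose that, for every $j$, each possible output at time $t_j$ is compatible with at most a $2^{-b}$ fraction of the values of $\omega_j$. Here *compatible* means correct for some choice of the other layers. Then the algorithm uses at least $bL/2-L-2$ bits.

*Proof.* By Markov's inequality, at least half of the $L$ outputs are correct with probability at least $1/3$. Fix the algorithm's coins so that this remains true. The memory state after layer $1$ now determines all $L$ outputs.

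For a fixed state and a fixed set of at least $L/2$ indices, the data are compatible with those outputs with probability at most $2^{-bL/2}$. With $s$ bits of memory, a union bound gives $2^s2^L2^{-bL/2}\ge1/3$. ∎

### 6.2 One layer

Let $c_1>0$ be a small constant. Let $U\ge1$ be the largest integer with $U\le c_1/\varepsilon$ and $2\lceil U^z\rceil U^2+3\le k$. Put
$$V=\lceil U^z\rceil,\qquad P=VU^2,\qquad G=\Big\lfloor\frac{k-3}{2P}\Big\rfloor,\qquad K=GP.$$
Let $h\ge1$ be the largest integer with $2^{h/2}h^3\le2c_1/(U\varepsilon)$. Put $M=4Uh$ and $N=KP2^h$. We have $K=\Theta(k)$ and $U=\Theta(\min\{1/\varepsilon,k^{1/(z+2)}\})$, so
$$N\gtrsim kU^z\varepsilon^{-2}h^{-6}\gtrsim Q/\log^6(1/\varepsilon).$$

Partition $[K]$ into $V$ *sections*, and each section into $G$ *teams* of size $U^2$. For $i\in[K]$, $p\in[P]$ and $y\in\{0,1\}^h$, define the *site*
$$x(i,p,y)=(Me_i,\ e_p,\ y,\ \mathbf 1-y,\ 1,\ 0).$$
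There are $N$ sites, all of squared norm $M^2+h+2$.

A *test* $\tau=(I,\chi,s,E)$ consists of a section $I$, a vector $\chi\in\{0,1\}^h$, an integer $s\in\{0,\dots,h\}$, and a set $E\subseteq I\times[P]$. Its query $C_E$ has three kinds of centers:

- $(Me_i,0,0,0,0,0)$ for each $i\notin I$;
- the two centers $(0,0,\pm U\chi,0,\mp Us,*)$;
- $\big(\frac UM\sum_{i\in g:\,(i,p)\in E}e_i,\ Ue_p,\ 0,\ 0,\ -U,\ *\big)$ for each team $g\subseteq I$ and each $p\in[P]$.

Each $*$ is chosen to make the center's norm exactly $3Uh$. There are at most $2K+2\le k-1$ centers.

The inner products of $x(i,p,y)$ with the centers of the second kind are $\pm U(\langle\chi,y\rangle-s)$. Its largest inner product with a center of the third kind is $U$ if $(i,p)\in E$, and at most $0$ otherwise.

Put $F=25U^2h^2+h+2$. A center of the first kind with index different from $i$ is at squared distance $2M^2+h+2>F$. Also $F-2Uh>h+2$. Therefore
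$$\operatorname{dist}(x(i,p,y),C_E)^2=\begin{cases}h+2,&i\notin I,\\ F-2U\max\big\{|\langle\chi,y\rangle-s|,\ \mathbf 1[(i,p)\in E]\big\},&i\in I.\end{cases}$$

Below, a common offset $\pi\in[0,1]$ will be added to all these squared distances. Set
$$\gamma=(F+\pi)^{z/2}-(F+\pi-2U)^{z/2}\gtrsim U^{z-1}h^{z-2}.$$
For a vector $\mu\in\mathbb R^N$ of site weights, let
$$\tau(\mu)=\sum_{(i,p)\in E}\ \sum_{y:\langle\chi,y\rangle=s}\mu(i,p,y).$$
Let $C_\emptyset$ be the query of the test $(I,\chi,s,\emptyset)$. Then
$$\operatorname{cost}(\mu,C_\emptyset)-\operatorname{cost}(\mu,C_E)=\gamma\,\tau(\mu).\tag{9}$$
A section contains a $1/V$ fraction of the sites. So, for weights in $[1024]^N$, both costs are $O(Nh^z)$.

Let $\mathsf H$ be the orthogonal matrix that applies the normalized Hadamard transform in the variable $y$, separately for each pair $(i,p)$.

**Lemma 11.** For each constant $c_2$, the following holds when $c_1$ is small enough. If $\gamma|\tau(\mu)|\le c_2\varepsilon Nh^z$ for all tests $\tau$, then $\|\mathsf H\mu\|_1\le N$.

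*Proof.* Fix $I,\chi,s$. Take $E$ to be the pairs whose inner sum is positive, and then those whose inner sum is negative. This gives
$$\sum_{i\in I,\,p}\Big|\sum_{y:\langle\chi,y\rangle=s}\mu(i,p,y)\Big|\le2c_2\varepsilon Nh^z/\gamma.$$
The character $(-1)^{\langle\chi,y\rangle}$ is constant within each inner sum. Summing over $s$, $I$ and $\chi$, and including the normalization $2^{-h/2}$, we obtain
$$\|\mathsf H\mu\|_1\le2^{h/2}(h+1)V\cdot2c_2\varepsilon Nh^z/\gamma\lesssim c_2\,2^{h/2}h^3U\varepsilon N\le2c_1c_2N.\qquad∎$$

**Lemma 12.** At most $14^N$ integer vectors $u$ satisfy $\|\mathsf Hu\|_1\le2N$. Moreover, there is $m^*\in[1024]^N$ such that every $w\in\mathbb R^N$ with $\|\mathsf H(w-m^*)\|_1\le N$ has more than $N/2$ nonzero entries.

*Proof.* If $\|e\|_\infty\le\frac12$, then $\|\mathsf He\|_1\le\sqrt N\|e\|_2\le N/2$. So the unit cubes centered at the vectors $u$ lie in a rotated $\ell_1$-ball of radius $5N/2$. Its volume is $(5N)^N/N!<14^N$.

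Suppose $m\in[1024]^N$ satisfies $\|\mathsf H(w-m)\|_1\le N$ for some $w$ supported on a set $I_0$ of size $N/2$. Round $w$ to a nearest integer vector $w'$, so that $\|\mathsf H(m-w')\|_1\le2N$. Then $m$ is determined by $I_0$, by $m-w'$, and by its entries on $I_0$. There are at most $2^N\cdot14^N\cdot32^N<1024^N$ such vectors $m$. ∎

### 6.3 Proof of Theorem 3

**Construction for (a) and (b).** Layer $j$ has a multiplicity factor $a_j$ and a scale $b_j$. Start with $a_1=1$ and $b_1=\lceil\sqrt\Delta\rceil$. At each step multiply one of the two by $2V$. Do this $\lfloor\frac14\log_{2V}W\rfloor$ times for the multiplicity and $\lfloor\frac14\log_{2V}\Delta\rfloor$ times for the scale. This gives
$$L\gtrsim\log(W\Delta)/\log(1/\varepsilon)$$
layers, and $a_jb_j^z$ grows by a factor at least $2V$ at each step.

To form layer $j$, append a coordinate equal to $2M$ to all sites and test centers. Scale them by $b_j$ and place them in a block of coordinates reserved for that layer. The blocks use $L(K+P+2h+3)\le d/2$ coordinates in total.

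Each site of each layer also receives a *tag* in the last $\lfloor d/2\rfloor$ coordinates. Tags come from a largest set $\mathcal T$ of vectors of equal norm with entries in $\{0,\dots,\lfloor\Delta^{1/4}\rfloor-1\}$. By the pigeonhole principle, $\log|\mathcal T|\gtrsim d\log\Delta$. Their squared norm is at most $\Delta\le b_j^2$, so in the units of layer $j$ they create a common offset $\pi\in[0,1]$.

Given $m_j\in[1024]^N$, insert $a_jm_j(x)$ copies of each tagged site $x$. Pad the layer with copies of the origin to length $1024Na_j$. By the assumptions of the theorem, the total length is at most $W$ and all coordinates are below $\Delta$.

At time $t_j$, use the test queries of layer $j$, with one extra center at the origin. Because of the appended coordinate, the origin serves no site of layer $j$. Every other point in the window is orthogonal to the test centers, so the origin serves it. These other points therefore cancel exactly in the difference (9), whatever their weights. Their true cost is
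$$\lesssim\sum_{j'<j}a_{j'}b_{j'}^zN(Uh)^z\lesssim a_jb_j^zNh^z.$$
Thus $(1\pm\varepsilon)$-estimates of the two costs in (9) determine $\gamma\,\tau(m_j)$ to within $O(\varepsilon Nh^z)$. The implied constant does not depend on $c_1$, so we may choose $c_1$ by Lemma 11.

**(a)** Set every $m_j=m^*$, and let $\omega_j\in\mathcal T^N$ be the tags of layer $j$. Suppose a correct coreset at time $t_j$ puts total weight $a_jw(x)$ on site $x$ of layer $j$. Lemma 11 gives $\|\mathsf H(w-m^*)\|_1\le N$. By Lemma 12, the coreset contains more than $N/2$ of these sites, and so it reveals their tags. Apply Lemma 10 with $b=\frac N2\log_2|\mathcal T|$.

**(b)** Fix all tags and let $\omega_j=m_j$. If $m$ and $m'$ are compatible with the same output, Lemma 11 gives $\|\mathsf H(m-m')\|_1\le N$. By Lemma 12, at most $14^N$ of the $1024^N$ vectors are compatible with any one output. Apply Lemma 10 with $b=6N$.

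**(c)** Let $\omega_j$ consist of $k-1$ independent uniform points of $\{0,1\}^d$. Scale them by $b_j$ and repeat each $a_j$ times. Start with $a_1=b_1=1$. At each step multiply one of the two by $\Lambda=\lceil4\alpha10^z\rceil$, for as long as $a_j\le W^{1/4}$ and $b_j<\Delta$ can be maintained. This gives $L=\Omega(\log(W\Delta))$ layers of total length at most $W$.

At time $t_j$, placing centers at the points of layer $j$ and at the origin costs at most $\frac2\Lambda(k-1)a_jb_j^zd^{z/2}$. So any $\alpha$-approximation has at least half of these $k-1$ points within distance $b_j\sqrt d/10$ of its centers.

Two cube points in a ball of radius $\sqrt d/10$ differ in at most $d/25$ coordinates. Such a ball therefore contains at most $2^{d/4}$ cube points. Hence a fixed output is compatible with at most a fraction
$$2^{k-1}\big(k\,2^{-3d/4}\big)^{(k-1)/2}=2^{-\Omega(kd)}$$
of the values of $\omega_j$. Lemma 10 completes the proof. ∎
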